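# The Bishop–Jones theorem for arbitrary sets: sharp endpoints and Banach spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $X$ is a separable real Banach space, $1\le d<\dim X$, balls are open, and a *plane* is an affine $d$-plane. A point $x\in E\subset X$ is a *cone point* if, for some $d$-dimensional subspace $V$, we have $\operatorname{dist}(y-x,V)=o(\|y-x\|)$ as $y\to x$ in $E$.

We use Hyde's content [H1]. Let $B=B(x,r)$ with $x\in E$. A cover of $E\cap B$ by balls of bounded radii $r_i$ is *good* if, for all $y\in E\cap B$ and $0<\rho<r$, the balls meeting $E\cap B\cap B(y,\rho)$ satisfy
$$\sum r_i^d\ge c_1\rho^d,\qquad \sum_{r_i\le\rho}r_i^d\le c_2\rho^d. \tag{1}$$
As in [H1], $c_1$ is small and $c_2$ is large. Any $0<c_1\le1$ and $c_2\ge(3000d^2)^d$ will do. For $A\subset E\cap B$, let $\mathcal M(A)$ be the infimum, over good covers, of the sum of $r_i^d$ over the balls meeting $A$.

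Let $\Phi$ be either $t^p$ with $0<p<\infty$, or a Young function (a convex increasing bijection of $[0,\infty)$). Using the Choquet integral, let $\beta_\Phi(x,r)$ be the infimum of the $\lambda>0$ such that
$$\int_{E\cap B}\Phi\Big(\frac{\min\{1,\operatorname{dist}(y,L)/r\}}{\lambda}\Big)\,d\mathcal M(y)\le r^d\quad\text{for some plane }L.$$
For $\Phi=t^p$ we write $\beta_p$. It is a constant multiple of the coefficient $\beta_E^{d,p}$ of [HV]. Put $\beta_\infty(x,r)=\inf_L\sup_{E\cap B}\operatorname{dist}(\cdot,L)/r$ and
$$J_{\Phi,s}(x)=\int_0^1\beta_\Phi(x,r)^s\,\frac{dr}r .$$
We define $J_{p,s}$ likewise for $0<p\le\infty$. Our proofs apply to both upper and lower integrals.

### Previous results

Bishop and Jones [BJ] characterised the cone points of a Jordan curve, up to a null set, by $J_{\infty,2}<\infty$. Villa [Vi] treated lower content regular sets in $\mathbb R^n$.

The best result I know for arbitrary sets is due to Hyde and Villa [HV]: for $E\subset\mathbb R^n$, the cone points agree $\mathcal H^d$-a.e. with $\{J_{p,2}<\infty\}$. They state this for $1\le p\le p(d)$, where $p(d)=2d/(d-2)$ for $d\ge3$ and $p(d)=\infty$ otherwise. Their proof covers $p<p(d)$. Fang [Fa] had shown that $\beta_\infty$ is unsuitable for $d=3$.

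In infinite dimensions, Hyde [H2] proved a travelling salesman theorem for lower regular sets in Hilbert space. Badger and McCurdy [BM] found the sharp exponents for curves in $\ell^p$. Hytönen and Naor [HN] extended Dorronsoro's estimate [Do] to uniformly convex targets.

Edelen, Naber and Valtorta [ENV] extended the rectifiability criterion of Azzam and Tolsa [AT], with measure bounds, to Banach spaces. Their exponent is $2$ in Hilbert space, the power of smoothness when $d=1$, and $1$ otherwise. They show that the underlying bi-Lipschitz estimate breaks down for $d\ge2$. They write that this "strongly suggests" that their measure and packing bounds then admit no exponent above $1$ in general smooth spaces.

### New results

Let $1<s\le2\le q<\infty$. The space $X$ has *martingale type $s$* if $\mathbb E\|M_n\|^s\le C\sum_{i\le n}\mathbb E\|M_i-M_{i-1}\|^s$ for all $X$-valued martingales with $M_0=0$. It has *martingale cotype $q$* if the reverse inequality holds with exponent $q$. By [Pi], these properties mean that $X$ has an equivalent $s$-uniformly smooth, respectively $q$-uniformly convex, norm.

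**Theorem A.** *Fix $d$ and $0<p\le\infty$.*

1. *$X$ has martingale type $s$ if and only if, for every $E\subset X$, $\mathcal H^d$-a.e. $x\in E$ with $J_{p,s}(x)<\infty$ is a cone point.*
2. *$X$ has martingale cotype $q$ and $\frac1p>\frac1q-\frac1d$ if and only if, for every $E\subset X$, $J_{p,q}<\infty$ at $\mathcal H^d$-a.e. cone point.*

By Kwapień's theorem [Kw], type 2 and cotype 2 together characterise Hilbert space up to isomorphism. So **the Hyde–Villa characterisation holds exactly when $X$ is isomorphic to a Hilbert space and $\frac1p>\frac12-\frac1d$.** In particular, the endpoint $p=p(d)$ stated in [HV] is false for every $d\ge2$. In $\ell^a$ with $1<a<\infty$, the sharp exponents are $s=\min(a,2)$ and $q=\max(a,2)$, for every $d$.

The next theorem finds the true endpoint. It is new already in $\mathbb R^{d+1}$ for $d\ge 2$.

**Theorem B.** *Let $X$ be a Hilbert space and $\Phi$ a Young function. The cone points of every $E\subset X$ agree $\mathcal H^d$-a.e. with $\{J_{\Phi,2}<\infty\}$ if and only if*

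- *$d=1$; or*
- *$d=2$ and $\log\Phi(t)=O(t)$ as $t\to\infty$; or*
- *$d\ge3$ and $\displaystyle\int_1^\infty\Phi(t)^{1-2/d}\,t^{-3}\,dt<\infty$.*

For example, when $d\ge3$, growth like $t^{2d/(d-2)}(\log t)^{-a}$ is allowed exactly for $a>d/(d-2)$.

For a finite Borel measure $\mu$, put $\Theta^*(x)=\limsup_{r\to0}r^{-d}\mu(B(x,r))$ and
$$\beta_{\mu,p}(x,r)^p=\inf_L r^{-d}\int_{B(x,r)}\min\{1,\operatorname{dist}(y,L)/r\}^p\,d\mu(y).$$

**Theorem C.** *Let $X$ have martingale type $s$.*

1. *If $0<\Theta^*<\infty$ and $\int_0^1\beta_{\mu,2}^s\frac{dr}r<\infty$ $\mu$-a.e., then $\mu$ is $d$-rectifiable.*
2. *If $b>0$, and $\Theta^*\le b$ and $\int_0^\infty\beta_{\mu,2}^s\frac{dr}r\le b^{s/2}$ $\mu$-a.e., then $\mu(B(x,r))\le C(X,s,d)\,b\,r^d$ for every ball.*

So the smoothness exponent is available in every dimension. Theorem C assumes finite upper density, which [ENV] does not, and I do not claim their density-free packing estimate.

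The main idea is to avoid Reifenberg parametrisations. We work over one fixed plane, with a stopping time in the style of David–Semmes [DS] and Léger [Lé], and control the total rotation by a martingale inequality.

### Standard facts used

- Martingale type and cotype can be tested on finite Walsh–Paley martingales. Either property implies reflexivity [Pi], and hence a.e. differentiability of Lipschitz maps $\mathbb R^d\to X$.
- Lipschitz maps from subsets of $\mathbb R^d$ into $X$ have Lipschitz extensions (Whitney).
- A Borel subset of $X$ of positive $\mathcal H^d$ measure contains a compact set of finite positive measure [Ho].
- The restriction of $\mathcal H^d$ to a Borel set of finite measure has $0<\Theta^*<\infty$ a.e. If $\mu$ is finite and $\Theta^*<\infty$ a.e., restricting $\mu$ to a Borel set leaves $\Theta^*$ unchanged a.e. on that set [Fe, 2.10.19].

## 2. Preliminaries

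Give $\mathbb R^d$ the sup norm $|\cdot|$, and put $I(u,r)=\{w:|w-u|\le r\}$. Let $\mathcal D_k$ be the half-open dyadic cubes of side $2^{-k}$. A cube $Q$ has side $\ell_Q$, volume $|Q|$ and closed concentric dilates $\lambda Q$.

We write $\|\cdot\|_{\Phi,Q}$ for the Luxemburg (quasi-)norm for normalised Lebesgue measure on $Q$. When $p=\infty$ this means the sup norm, and we set $\Phi^{-1}\equiv1$. For affine $T$ put
$$[T]_Q=\|DT\|+\ell_Q^{-1}\sup_Q\|T\|.$$
The content $\mathcal H^d_\infty$ is the infimum of $\sum r_i^d$ over covers by balls. A measure *has growth* if $\mu(B(x,r))\le r^d$ for all balls. In that case $\mu\le\mathcal H^d_\infty$.

A *frame* is a pair of linear maps $\pi:X\to\mathbb R^d$ and $\iota:\mathbb R^d\to X$ with $\|\pi\|\le1$, $\|\iota\|\le d$ and $\pi\iota=\mathrm{id}$. Put $N=\mathrm{id}-\iota\pi$. By Auerbach's lemma, every $d$-dimensional subspace is $\iota\mathbb R^d$ for some frame. A *section* is an affine map $A:\mathbb R^d\to X$ with $\pi A=\mathrm{id}$. A *graph piece* is a Borel set on which some such $\pi$ is bi-Lipschitz.

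Fix countably many frames whose subspaces are dense in the Grassmannian. For these frames and $m\in\mathbb N$, consider the closed sets
$$G_{\pi,\iota,m}=\{z\in\overline E:\ \|N(y-z)\|\le\tfrac18|\pi(y-z)|\text{ for all }y\in\overline E\cap B(z,1/m)\}.$$
Their union $E^*$ is a countable union of graph pieces. It contains every cone point of $\overline E$, because $\|Nv\|\le(d+1)\operatorname{dist}(v,\iota\mathbb R^d)$. A point of $E$ is a cone point of $E$ exactly when it is one of $\overline E$.

**Lemma 1.** *Let $B=B(x,r)$ with $x\in E$.*

(a) *For open $O$, $\ \mathcal H^d_\infty(\overline E\cap B\cap O)\lesssim\mathcal M(E\cap B\cap O)$.*

(b) *We have $\beta_\Phi\lesssim\beta_\infty$ and $\beta_\infty^{1+d/p}\lesssim\beta_p$. For Young functions, $\beta_1\lesssim\beta_\Phi$.*

*Proof.* (a) Take a good cover, and let $B_i$ be its balls meeting $E\cap B\cap O$. Suppose $y\in\overline E\cap B\cap O$ lies in no $3B_i$. Choose $\rho<r$ with $B(y,\rho)\subset B\cap O$. Apply (1), with radius $\rho/2$, at a point of $E\cap B(y,\rho/2)$. This shows that the $B_i$ meeting $B(y,\rho)$ have $\sum r_i^d\ge c_1(\rho/2)^d$. Since $y\notin3B_i$, they lie in $B(y,2\rho)$.

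The $5r$-covering lemma, applied to the balls $B(y,2\rho)$, bounds the content of the set of such $y$ by $C\sum r_i^d$. The same bound holds for $\bigcup3B_i$.

(b) The cover $\{B\}$ is good, so $\mathcal M\le r^d$. This gives the first inequality, and also the third, since $t\le C+C\Phi(t)$. If $2\tau<\beta_\infty$, then every plane $L$ is at distance more than $2\tau r$ from some point of $E\cap B$. By (1), $\mathcal M\{\operatorname{dist}(\cdot,L)>\tau r\}\ge c_1(\tau r)^d$. Hence $\beta_p^p\ge c_1\tau^{p+d}$. ∎

**Lemma 2.** *For $\theta>0$ and $\Gamma\ge1$ there is $K=K(d,\theta,\Gamma)$ with the following property. Let $\mu$ have growth, and let $A$ be a section with $\|DA\|\le\Gamma$. Let $S\subset\pi^{-1}Q$ satisfy $\mu(S)\ge\theta|Q|$ and $\|y-A\pi y\|\le\ell_Q/(4K)$ on $S$.*

(a) *Every affine map $T$ from $\mathbb R^d$ to a normed space satisfies $[T]_Q\le K\ell_Q^{-1}\sup_{\pi S}\|T\|$.*

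(b) *If $\operatorname{dist}(y,L)\le\ell_Q/(4K)$ on $S$, then $L$ is the range of a section $A'$ with*
$$\|DA'\|\le2\|DA\|+1,\qquad \|y-A'\pi y\|\le(2\|DA\|+2)\operatorname{dist}(y,L)\quad(y\in X).$$

*Proof.* Scale so that $\ell_Q=1$, and put $K=3/\kappa$ with $\kappa<1$ to be chosen. If $\pi S$ lay within $\kappa$ of a hyperplane, then $C\kappa^{1-d}$ balls of radius $2\Gamma\kappa$ would cover $S$. This would give $\theta\le C\Gamma^d\kappa$. Choose $\kappa$ to exclude it. Then $\|DT\|\le\kappa^{-1}\sup_{\pi S}|T|$ for real-valued $T$, and (a) follows by Hahn–Banach.

For (b), write $L=z_0+V$, and apply (a) to $A-z_0$ viewed in $X/V$. For each $v\in\mathbb R^d$ we obtain $w\in V$ with $\|DA\,v-w\|\le|v|/2$. Hence $|v-\pi w|\le|v|/2$. By Riesz's lemma, $\pi|_V$ is onto, so it has an inverse $W$. The identity $Wv=w+W(v-\pi w)$ gives $\|W\|\le\|DA\|+\frac12+\frac12\|W\|$. Finally, the section $A'$ with range $L$ satisfies $y-A'\pi y=(\mathrm{id}-W\pi)(y-z)$ for every $z\in L$. ∎

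## 3. Martingale type gives cone points

**Lemma 3.** *Let $X$ have martingale type $s$. Let $\mathcal T$ be a family of dyadic subcubes of $Q_0=[0,1)^d$ containing $Q_0$ and the parent of each of its other members. Put $\mathcal T_k=\mathcal T\cap\mathcal D_k$. Given affine maps $A_Q:\mathbb R^d\to X$, define for $Q\in\mathcal T_k$, $k\ge1$,*
$$a_Q=\max\{[A_Q-A_R]_Q:\ R\in\mathcal T_{k-1},\ 3R\cap3Q\ne\emptyset\}.$$
*Then*
$$\int_{Q_0}\sup_{u\in Q\in\mathcal T}\|DA_Q-DA_{Q_0}\|^s\,du\lesssim\sum_{Q\ne Q_0}a_Q^s|Q|.$$

*Proof.* We may assume that $\mathcal T$ is finite. Choose smooth $\varphi_Q$ supported in $3Q$, with $|D^i\varphi_Q|\lesssim\ell_Q^{-i}$ for $i\le2$, such that $\sum_{Q\in\mathcal T_k}\varphi_Q=1$ on $U_k=\bigcup_{Q\in\mathcal T_k}2Q$. Set
$$P_k=\sum_{Q\in\mathcal T_k}\varphi_QA_Q,\qquad g_k=\sum_{Q\in\mathcal T_k}\varphi_Q(A_Q-P_{k-1}),\qquad a_k=\sum_{Q\in\mathcal T_k}a_Q1_{3Q}.$$
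For $Q\in\mathcal T_k$ we have $3Q\subset U_{k-1}$. So $A_Q-P_{k-1}=\sum_{R\in\mathcal T_{k-1}}\varphi_R(A_Q-A_R)$ on $3Q$. Consequently
$$\|D(A_Q-P_{k-1})\|\lesssim a_Q\ \text{ on }Q,\qquad \|D^ig_k\|\lesssim2^{k(i-1)}a_k\quad(i=0,1,2).$$
Also $P_{k-1}=A_{Q_0}+\sum_{1\le j<k}g_j$ on $U_{k-1}$.

Let $\mathbb E_j$ be conditional expectation on $Q_0$ with respect to $\mathcal D_j$, with $\mathbb E_{-1}=0$. For $j\ge k$, the bound on $D^2g_k$ gives
$$\|Dg_k-\mathbb E_jDg_k\|_s\lesssim2^{k-j}\|a_k\|_s.$$
For $j\le k$ and $R\in\mathcal D_j$, the divergence theorem gives $\|\int_RDg_k\|\lesssim\int_{R'}a_k$. Here $R'$ is the union of the cubes of $\mathcal D_k$ in $R$ that touch $\partial R$. Since $|R'|\lesssim2^{j-k}|R|$, Hölder's inequality yields
$$\|\mathbb E_jDg_k\|_s\lesssim2^{-(k-j)(1-1/s)}\|a_k\|_s\qquad(j\le k).\tag{2}$$
Thus $\|(\mathbb E_j-\mathbb E_{j-1})Dg_k\|_s\lesssim2^{-|j-k|(1-1/s)}\|a_k\|_s$ for all $j,k$. Let $g=\sum_{k\ge1} g_k$. Martingale type and Young's convolution inequality give $\|Dg\|_s^s\lesssim\sum\|a_k\|_s^s\lesssim\sum a_Q^s|Q|$.

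On $Q\in\mathcal T_k$, $k\ge1$, we have
$$DA_Q-DA_{Q_0}=\mathbb E_kD(A_Q-P_{k-1})+\mathbb E_kDg-\sum_{j\ge k}\mathbb E_kDg_j.$$
Doob's inequality controls the supremum over $k$ of the middle term. For the other two terms, bound the supremum by the $\ell^s$ sum over $k$. The first term is $O(a_k)$, and (2) handles the last. ∎

Define
$$\gamma_{\mu,\epsilon}(x,r)=\inf_Lr^{-d}\mu\{y\in B(x,r):\operatorname{dist}(y,L)\ge\epsilon r\}.$$
Both $\gamma_{\mu,\epsilon}$ and $\beta_{\mu,p}$ are Borel, since the infima may be taken over a countable dense family of planes.

**Proposition 4.** *Let $X$ have martingale type $s$. Let $0<p<\infty$, $\theta>0$ and $\Lambda=7d$. There are $\epsilon,\delta\in(0,1)$ with the following property. Suppose $\mu$ has growth, $F$ is Borel, $\operatorname{diam}F\le\frac14$, $\mu(F)\ge4\theta$, and*
$$\sum_{k\ge0}\big(\gamma_{\mu,\epsilon}(x,\Lambda2^{-k})+\beta_{\mu,p}(x,\Lambda2^{-k})^s\big)\le\delta\qquad(x\in F).$$
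*Then there are a Borel set $Z\subset F$ with $\mu(Z)\ge\theta$ and a frame with $\|y-z\|\le4\Lambda|\pi y-\pi z|$ on $Z$.*

*Proof.* Implicit constants will not depend on $\epsilon,\delta$, which are taken small. We use Lemma 2 with parameters $\theta/4$ and $5d$. Let $h_k(x)$ be the $k$-th summand plus $\delta2^{-k}$, so that $\sum h_k\le3\delta$ on $F$.

We build a tree $\mathcal T$. Each $Q\in\mathcal T_k$ will have a point $x_Q\in F$. Put $h_Q=h_k(x_Q)$ and $B_Q=B(x_Q,\Lambda\ell_Q)$. Choose planes $L_Q'$ and $L_Q$ such that
$$O_Q=\{y\in B_Q:\operatorname{dist}(y,L'_Q)\ge\epsilon\Lambda\ell_Q\}\quad\text{has}\quad\mu(O_Q)\le\Lambda^dh_Q|Q|,$$
$$W_Q=\{y\in B_Q:\operatorname{dist}(y,L_Q)>C_0h_Q^{1/s}\ell_Q\}\quad\text{has}\quad\mu(W_Q)\le2^{-d-3}\theta|Q|.$$
The second choice is possible by Chebyshev's inequality, with $C_0=C_0(d,p,\theta)$.

*Step 1: the tree.* We construct sets $F=F_{-1}\supset F_0\supset\cdots$ so that, for $Q\in\mathcal T_k$:

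- (i) $F_{k-1}\cap\pi^{-1}(5Q)\subset B_Q$.
- (ii) $S_Q:=F_k\cap\pi^{-1}Q$ has measure at least $\theta|Q|/2$.
- (iii) $L'_Q$ is the range of a section $A'_Q$ with $\|DA'_Q\|\le5d$, and $\|y-A'_Q\pi y\|\le6d\Lambda\epsilon\ell_Q$ on $F_k\cap\pi^{-1}(5Q)$.

To start, choose any $x_{Q_0}\in F$ and a frame for the direction of $L'_{Q_0}$. Translate so that $\pi F\subset Q_0=[0,1)^d$, and put $F_0=F\setminus O_{Q_0}$. Then (i)–(iii) hold, with $DA'_{Q_0}=\iota$.

Call $R\in\mathcal T_k$ *steep* if $\|DA'_R\|>2d$. A child $Q$ of a non-steep $R\in\mathcal T_k$ is *light* if $\mu(F_k\cap\pi^{-1}Q)<\theta|Q|$. The remaining children of non-steep cubes form $\mathcal T_{k+1}$. For each of them, choose $x_Q\in F_k\cap\pi^{-1}Q$ at which $h_{k+1}$ is at most its $\mu$-average over that set. Put $F_{k+1}=F_k\setminus\bigcup_{Q\in\mathcal T_{k+1}}O_Q$.

Let $Q\in\mathcal T_{k+1}$ have parent $R$. For $y\in F_k\cap\pi^{-1}(5Q)$, property (iii) for $R$ gives $\|y-x_Q\|\le(6d+24d\Lambda\epsilon)\ell_Q<\Lambda\ell_Q$. This proves (i). Boundedly many of the newly removed sets meet $\pi^{-1}Q$, and each has measure at most $3\Lambda^d\delta|Q|$. This proves (ii). Lemma 2(b), applied to $S_Q$, $A'_R$ and $L'_Q$, proves (iii).

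By the choice of the points $x_Q$,
$$\sum_{Q\in\mathcal T}h_Q|Q|\le3\delta+\theta^{-1}\int_F\sum_kh_k\,d\mu\lesssim\delta.\tag{3}$$

*Step 2: few cubes are steep.* Apply Lemma 2(b) to $S_Q\setminus W_Q$, $A'_Q$ and $L_Q$. It shows that $L_Q$ is the range of a section $A_Q$ with
$$\|y-A_Q\pi y\|\lesssim h_Q^{1/s}\ell_Q\quad\text{on }B_Q\setminus W_Q.$$
Lemma 2(a) then gives $\|DA_Q-DA'_Q\|\le C(\epsilon+\delta^{1/s})\le\frac14$.

Suppose $Q\in\mathcal T_k$, $R\in\mathcal T_{k-1}$ and $3Q\cap3R\ne\emptyset$. Then $Q\subset5R$, so $S_Q\subset B_Q\cap B_R$. Also $\mu(S_Q\setminus(W_Q\cup W_R))\ge\theta|Q|/4$. Lemma 2(a) gives
$$[A_Q-A_R]_Q\lesssim h_Q^{1/s}+h_R^{1/s}.$$
The steep cubes are disjoint and satisfy $\|DA_Q-DA_{Q_0}\|\ge\frac12$. By Lemma 3 and (3), their total volume is $O(\delta)$.

*Step 3: the graph piece.* Let $Z=\bigcap_k\bigcup_{Q\in\mathcal T_k}S_Q$. A point of $F\setminus Z$ lies in some $O_Q$, or in $S_Q$ for a steep $Q$, or in $F_k\cap\pi^{-1}Q$ for a light $Q\in\mathcal D_{k+1}$.

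The first two cases have total measure $O(\delta)$, by (3), Step 2 and the bound $\mu(S_Q)\le\Lambda^d|Q|$. The light cubes are disjoint, so the third case has measure at most $\theta$. Hence $\mu(Z)\ge\theta$.

If $y,z\in Z$ and $|\pi y-\pi z|\le2^{-k}$ with $k\ge0$, then (i) puts both points in one ball $B_Q$ with $Q\in\mathcal T_k$. So $\|y-z\|\le2\Lambda2^{-k}$, which gives the last assertion. ∎

**Corollary 5.** *Let $X$ have martingale type $s$, and let $\mu$ be finite. Suppose that at $\mu$-a.e. point $0<\Theta^*<\infty$ and $\int_0^1(\gamma_{\mu,\epsilon}+\beta_{\mu,p}^s)\frac{dr}r<\infty$ for all $\epsilon>0$. Then $\mu$ is carried by countably many graph pieces.*

*Proof.* The hypotheses pass to restrictions and multiples of $\mu$. By exhaustion, it suffices to find one graph piece of positive measure when $\mu\ne0$. We may assume that $\mu$ has growth and that $\Theta^*>4\cdot8^d\theta$ a.e., for some $\theta>0$. Take $\epsilon,\delta$ from Proposition 4.

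For $r\le r'\le2r$ we have $\beta_{\mu,p}(x,r)\lesssim\beta_{\mu,p}(x,r')$ and $\gamma_{\mu,\epsilon}(x,r)\lesssim\gamma_{\mu,\epsilon/2}(x,r')$. So there are $r_0>0$ and a set $F'$ of positive measure on which the sum of $\gamma_{\mu,\epsilon}+\beta_{\mu,p}^s$ over the radii $2^{-k}r$, $k\ge0$, is at most $\delta$ for every $r<r_0$.

There are arbitrarily small balls with $\mu(F'\cap B(x,r))>4\cdot8^d\theta r^d$. Rescale one of them to radius $1/8$ and apply Proposition 4. ∎

**Proof of Theorem C.** For $\epsilon\le1$ we have $\gamma_{\mu,\epsilon}\le\epsilon^{-2}\beta_{\mu,2}^2$. Since $s\le2$, part 1 follows from Corollary 5.

For part 2, by monotone convergence we may restrict $\mu$ to the set where $\mu(B(x,r))\le2br^d$ for all $r<1/n$. Then $D=\sup_{x,r}r^{-d}\mu(B(x,r))$ is finite. After rescaling, some ball of radius $1/8$ has measure at least $8^{-d}D/2$.

The measure $\mu/D$ has growth, and $\beta_{\mu/D,2}=D^{-1/2}\beta_{\mu,2}$. If $D/b$ is large enough, Proposition 4 therefore applies to $\mu/D$ with $\theta=8^{-d-1}$. Covering $\pi Z$ by very small cubes gives $\theta D\le\mu(Z)\lesssim b$. So $D\lesssim b$ in all cases. ∎

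Now let $\bar\beta_p$ be defined like $\beta_p$, with $\overline E$ and $\mathcal H^d_\infty$ in place of $E$ and $\mathcal M$. This is the coefficient of Azzam and Schul [AS]. The following criterion is in the spirit of Stein and Zygmund [SZ].

**Proposition 6.** *Let $X$ have martingale type $s$, and let $0<p<\infty$. Then $\mathcal H^d$-a.e. point of*
$$P=\Big\{x\in\overline E:\ \lim_{r\to0}\beta_\infty(x,r)=0,\ \int_0^1\bar\beta_p(x,r)^s\frac{dr}r<\infty\Big\}$$
*is a cone point of $\overline E$.*

*Proof.* Both coefficients are monotone, up to constants, under inclusion of balls of comparable radii. So both conditions can be tested on the balls $B(x_k,2^{1-k})$, where $x_k$ is the first point of a fixed dense sequence within $2^{-k}$ of $x$. Hence $P$ is Borel.

We first show that a.e. point of a graph piece $Z\subset P$ is a cone point. Extend $(\pi|_Z)^{-1}$ to a Lipschitz map $f$. Let $u\in\pi Z$ be a density point at which $f$ is differentiable, and put $x=f(u)$. The affine tangent map $A$ at $u$ is a section. Choose planes $L_r$ such that $\overline E\cap B(x,r)$ lies within $o(r)$ of $L_r$.

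Apply Lemma 2 to $Q=I(u,cr)$ with $c$ small, to $S=Z\cap\pi^{-1}Q$, and to the image under $f$ of $2^{-d}$ times Lebesgue measure on $\pi Z$. It shows that $L_r$ is the range of a section $A_r$ with $[A_r-A]_Q=o(1)$. It also gives $\|y-A_r\pi y\|=o(r)$ on $\overline E\cap B(x,r)$. So $\|y-A\pi y\|=o(r)$ there, and $x$ is a cone point.

This deals with $P\cap E^*$. Suppose that $\mathcal H^d(P\setminus E^*)>0$. By the standard facts, $P\setminus E^*$ carries a nonzero finite measure $\mu$ with growth and with $\Theta^*>0$ a.e. Then $\beta_{\mu,p}\le\bar\beta_p$. For $x\in P$ and $\epsilon>0$, we also have $\gamma_{\mu,\epsilon}(x,r)=0$ for small $r$.

Corollary 5 gives a graph piece of positive measure in $P\setminus E^*$. It contains cone points, which contradicts the fact that all cone points lie in $E^*$. ∎

By Lemma 1, $\{J_{p,s}<\infty\}\subset P$. The cases of $p=\infty$ and of Young functions reduce to $p=1$. This proves the forward implication of Theorem A(1). It also shows that in Theorem B, for every $\Phi$, a.e. point with $J_{\Phi,2}<\infty$ is a cone point.

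## 4. Martingale cotype gives a finite square function

Call a sequence of functions $a_j\ge0$, $j\ge1$, *admissible* if $a_j$ is constant on each cube of $\mathcal D_j$ and $\sum\|a_j\|_q^q<\infty$. The next lemma is a form of the estimates in [Do, HN]. We give a direct proof.

**Lemma 7.** *Let $X$ have martingale cotype $q$, and let $f:\mathbb R^d\to X$ be Lipschitz with compact support. There is an admissible sequence such that, for every $u_0$ and $k\ge1$, some affine $A$ satisfies $\|f-A\|\le\sum_{j\ge k}2^{-j}a_j$ on $I(u_0,2^{-k})$.*

*Proof.* Let $\chi_k$ be the uniform probability density on $I(0,2^{-k-1})$. Put
$$b_k(u)=\sum_{i=1}^d\|Df*\chi_k(u+2^{-k-1}e_i)-Df*\chi_k(u-2^{-k-1}e_i)\|.$$
Each term compares the averages of $Df$ on two adjacent cubes. When these cubes are siblings in a dyadic grid, the term is bounded by the norms of the two martingale differences. Apply the cotype inequality to $Df$ in the grids $\mathcal D_k+z$, and average over $z\in[0,1)^d$. This gives $\sum_{k\ge1}\|b_k\|_q^q\lesssim\|Df\|_q^q$.

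Let $f_k=f*\chi_k*\chi_k*\chi_k$. Differentiating $f$ and one factor $\chi_k$ gives
$$\|D^2f_k(u)\|\lesssim2^k\operatorname{avg}_{I(u,2^{-k})}b_k.$$
Moreover $f_k=f_{k+1}*\nu_k$ for a symmetric probability measure $\nu_k$ on $I(0,2^{-k})$. Taylor's formula therefore gives
$$\|f_k(u)-f_{k+1}(u)\|\lesssim4^{-k}\sup_{I(u,2^{-k})}\|D^2f_{k+1}\|.$$
Let $A$ be the first-order Taylor polynomial of $f_k$ at $u_0$. Write $f-A=(f_k-A)+\sum_{j\ge k}(f_{j+1}-f_j)$. The claim follows with $a_j=C\operatorname{avg}_{7Q}b_j$ on $Q\in\mathcal D_j$. ∎

**Lemma 8.** *Let $(a_j)$ be admissible, and put $g_k=\sum_{i\ge0}2^{-i}a_{k+i}$. Then*
$$\sum_{k\ge1}\sum_{R\in\mathcal D_k}|R|\,\|g_k\|_{\Phi,R}^q<\infty$$
*for the $L^p$ norms with $\frac1p>\frac1q-\frac1d$. When $q=2$, the same holds for the Young functions listed in Theorem B.*

*Proof.* For $R\in\mathcal D_k$ put $\alpha_i(R)=(\operatorname{avg}_Ra_{k+i}^q)^{1/q}$. Then
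$$\sup_Ra_{k+i}\le2^{id/q}\alpha_i(R),\qquad\sup_i\sum_R|R|\alpha_i(R)^q<\infty,\tag{4}$$
where the sum runs over all generations $k\ge1$.

*The $L^p$ case.* We may assume $p\ge q$. By interpolation, $\|g_k\|_{\Phi,R}\le\sum_i2^{-i+id(1/q-1/p)}\alpha_i(R)$. The coefficients are summable, so Minkowski's inequality finishes the proof. Taking $p=\infty$ also covers every Young function when $d=1$.

*The case $d=q=2$.* For $Q\in\mathcal D_j$ let $h_Q=\ell_Q\,a_j|_Q$, so that $\sum h_Q^2<\infty$. Let $h_R^*$ be the supremum of the arithmetic means of $h$ over finite chains that start at $R$ and pass at each step to a child.

The operator $h\mapsto h^*$ is of weak type $(1,1)$ for counting measure. To see this, go through the cubes with $h_R^*>\lambda$ generation by generation. For each one not on a previously chosen chain, choose a chain starting there with mean greater than $\lambda$. The chosen chains are disjoint and cover $\{h^*>\lambda\}$. So this set has at most $\lambda^{-1}\sum h_Q$ elements. By Marcinkiewicz interpolation, $\sum(h_R^*)^2<\infty$.

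Hence $\alpha^*(R)=h_R^*/\ell_R+\sum_i2^{-i/2}\alpha_i(R)$ satisfies $\sum|R|\alpha^*(R)^2<\infty$. On $R$, the terms of $g_k$ with $i\le m$ sum to at most $(m+1)\alpha^*(R)$. The remaining terms have normalised $L^2$ norm at most $2^{-m/2}\alpha^*(R)$. Therefore
$$|\{u\in R:g_k(u)>(m+2)\alpha^*(R)\}|\le2^{-m}|R|.$$
When $\log\Phi(t)=O(t)$, this gives $\|g_k\|_{\Phi,R}\lesssim\alpha^*(R)$.

*The case $d\ge3$, $q=2$.* Write $\Phi^{-1}(v)^{-2}=2\int_{\Phi(t)\ge v}t^{-3}dt$. By Fubini's theorem, the integral condition of Theorem B is equivalent to
$$\sum_{m\ge1}2^{m(d-2)}\,\Phi^{-1}(2^{md})^{-2}<\infty.\tag{5}$$
Let $\Psi(t)=t^2\sup_{1\le v\le\max(1,t)}\Phi(v)/v^2$. Then $\Psi(t)/t^2$ is nondecreasing and $\Phi\le\Phi(1)+\Psi$. Since
$$\Psi(2^n)^{1-2/d}\lesssim\sum_{0\le i\le n}\big(4^{n-i}\Phi(2^i)\big)^{1-2/d},$$
$\Psi$ also satisfies the integral condition. Thus $\omega_m=2^{m(d/2-1)}/\Psi^{-1}(2^{md})$ is square summable.

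Fix $R$. Put $\tilde\alpha_m=\sum_i2^{-|i-m|/2}\alpha_i(R)$ and $T_m=2^{m(d/2-1)}\tilde\alpha_m$. Use (4) for the terms $i\le m$ of $g_k$, and Chebyshev's inequality for the rest. This gives $|\{u\in R:g_k(u)>T_m\}|\le2^{-md}|R|$.

Let $\lambda^2=\sum_{m\ge1}\omega_m^2\tilde\alpha_m^2$. We have $\Psi(ct)\le c^2\Psi(t)$ for $c\le1$, so
$$\operatorname{avg}_R\Psi(g_k/\lambda)\le\sum_{m\ge1}2^{-(m-1)d}\Psi(T_m/\lambda)\le2^d\sum_m\frac{\omega_m^2\tilde\alpha_m^2}{\lambda^2}=2^d.$$
Hence $\|g_k\|_{\Phi,R}^2\lesssim\sum_m\omega_m^2\tilde\alpha_m^2$. Multiply by $|R|$ and sum, using (4). ∎

Fix a nonempty closed set $G\subset G_{\pi,\iota,m}$ of diameter less than $1/(2m)$. Countably many such sets cover the cone points. The set $H=\pi G$ is compact. Put $\Delta=\operatorname{dist}(\cdot,H)$, and let $f$ be a compactly supported Lipschitz extension of $(\pi|_G)^{-1}$.

**Lemma 9.** *Let $x\in G\cap E$ and $r<1/(2m)$. For affine $A:\mathbb R^d\to X$, put $w(u)=\|f(u)-A(u)\|+\Delta(u)$. Then*
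$$\beta_\Phi(x,r)\lesssim r^{-1}\|w\|_{\Phi,I(\pi x,2r)},$$
*and the same holds for $p=\infty$.*

*Proof.* Let $B=B(x,r)$, and let $L$ be a plane containing the range of $A$. For $y\in E\cap B$ and $z\in G$,
$$\|N(y-z)\|\le\tfrac18|\pi(y-z)|,\qquad\|y-z\|\le2d|\pi(y-z)|.\tag{6}$$
Thus $\operatorname{dist}(y,L)\lesssim w(\pi y)$, which settles $p=\infty$.

For $0<\tau\le r$ we construct a good cover. Let $\sigma=\Delta+\tau$. Choose finitely many $u_i\in I(\pi x,r)$ such that, with $\sigma_i=\sigma(u_i)$, the cubes $I_i=I(u_i,\sigma_i/10)$ are disjoint and the $5I_i$ cover $I(\pi x,r)$. All $I_i$ lie in $I(\pi x,2r)$.

Choose $z_i\in G$ with $|\pi z_i-u_i|\le\sigma_i$, and distinct radii $r_i\in[50d^2\sigma_i,100d^2\sigma_i]$. Put $B_i=B(z_i,r_i)$. By (6), $B_i$ contains every $y\in E\cap B$ with $|\pi y-u_i|\le21d\sigma_i$. In particular the $B_i$ cover $E\cap B$.

Fix $y\in E\cap B$ and $\rho<r$. If $r_i\le\rho$ and $B_i$ meets $B(y,\rho)$, then $I_i\subset I(\pi y,3\rho)$. Comparing volumes gives the upper bound in (1).

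For the lower bound, put $y'=y+\frac\rho{2r}(x-y)$, so that $B(y',\rho/2)\subset B\cap B(y,\rho)$. Consider the indices for which $5I_i$ meets the cube $I'=I(\pi y',\rho/(20d))\subset I(\pi x,r)$. If one of them has $\sigma_i\ge\rho/(20d)$, then $y\in B_i$ and $r_i\ge\rho$, which suffices.

Otherwise each of them has $|\pi z_i-\pi y'|\le\rho/(8d)$. By (6),
$$\|z_i-y'\|\le\rho/8+\|N(z_i-y)\|+\|N(y-y')\|<\rho/2.$$
Since $z_i\in\overline E$, each such $B_i$ meets $E\cap B\cap B(y,\rho)$. Moreover $\sum r_i^d\ge(50d^2)^d|I'|\ge\rho^d$. So the cover is good.

Now let $0<t<1$ and take $\tau=ctr$. Suppose $B_i$ contains a point $y$ with $\operatorname{dist}(y,L)>tr$. For $u\in I_i$ we have $\|y-f(u)\|\lesssim\sigma(u)$, so $tr<Cw(u)+C\tau$. With $c$ small, it follows that
$$\mathcal M\{y\in E\cap B:\operatorname{dist}(y,L)>tr\}\lesssim|\{u\in I(\pi x,2r):2Cw(u)>tr\}|.$$
Integrating this distribution estimate proves the lemma. ∎

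Assume now that $X$ has martingale cotype $q$, and take $(a_j)$ from Lemma 7. The maximal dyadic cubes $Q$ with $3Q\cap H=\emptyset$ partition $\mathbb R^d\setminus H$, and $\ell_Q\le\Delta\le4\ell_Q$ on each. For each such $Q\in\mathcal D_j$ with $j\ge1$, add $4\cdot1_Q$ to $a_j$. These cubes are disjoint and lie in a bounded set, so the sequence stays admissible.

For $x\in G\cap E$ and $k\ge1$, a suitable $A$ now gives $w\le2^{-k}g_k$ on $I(\pi x,2^{-k})$. Let $k$ be large and $2^{-k-2}<r\le2^{-k-1}$. Lemma 9 gives
$$\beta_\Phi(x,r)\lesssim\sum_{R\in\mathcal D_k,\ \pi x\in3R}\|g_k\|_{\Phi,R}.$$
Under the hypotheses of Lemma 8, the sum over $k$ of the $q$-th powers of the right side is integrable as a function of $\pi x$. Since $\pi|_G$ is bi-Lipschitz, $J_{\Phi,q}<\infty$ at $\mathcal H^d$-a.e. point of $G\cap E$. This completes the positive parts of Theorems A and B.

## 5. Sharpness

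Fix a frame and put $Y=\ker\pi\ne\{0\}$. For continuous $f:\mathbb R^d\to Y$, let $x_u=\iota u+f(u)$ and $E=\{x_u:u\in[0,1]^d\}$. A set of parameters $u$ of positive Lebesgue measure gives a subset of $E$ of positive $\mathcal H^d$ measure. Put
$$\Omega_f(u,r)=r^{-1}\inf_{A\text{ affine}}\|f-A\|_{\Phi,I(u,r)},$$
and write $\Omega^\infty_f$ for the sup-norm version. Clearly $\beta_\infty(x_u,r)\le\Omega_f^\infty(u,r)$.

**Lemma 10.** *If $f$ is differentiable at $u\in(0,1)^d$ and $\sum_{k\ge1}\Omega_f(u,2^{-k})^q=\infty$, then $x_u$ is a cone point and $J_{\Phi,q}(x_u)=\infty$.*

*Proof.* Differentiability makes $x_u$ a cone point, so $\beta_\Phi(x_u,\rho)\to0$. For some $C_u$ and all small $r$, the graph over $I=I(u,r)$ lies in $B(x_u,C_ur)$. Let $C_ur\le\rho\le2C_ur$. Let $L$ be a plane as in the definition of $\beta_\Phi(x_u,\rho)$, for some $\lambda$ slightly above the infimum.

The image of $2^{-d}$ times Lebesgue measure under $v\mapsto x_v$ has growth. So Lemma 1(a) gives
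$$\big\|\min\{1,\operatorname{dist}(x_v,L)/\rho\}\big\|_{\Phi,I}\lesssim\lambda.$$
In particular $\operatorname{dist}(x_v,L)=o(r)$ on half of $I$. Apply Lemma 2(b), with the tangent map as reference section. It gives a section $A'$ with $\|x_v-A'v\|\lesssim\operatorname{dist}(x_v,L)\le3\rho$ on $I$. Hence $\Omega_f(u,r)\lesssim\beta_\Phi(x_u,\rho)$, with a constant depending on $u$. ∎

### The construction

All our examples have the form
$$f(u)=\sum_{n\ge1}2^{-k_n}\psi_n(2^{k_n}u)\,v_n(u).$$
Here $\psi_n$ is real-valued, continuous, piecewise affine and $\mathbb Z^d$-periodic, with $|\psi_n|\le1$. The map $v_n$ is piecewise constant, is determined by the earlier choices, and takes values in the unit ball of $Y$. In each example every summand is continuous, and $\operatorname{Lip}(\psi_n)\sup\|v_n\|\to0$.

Choose positive integers $m_n$ inductively, with $k_n=m_n+n$ and $m_{n+1}>k_n$. Take $m_n$ so large that, for $u\in[0,1]^d$ outside a set of measure $2^{-n}$, the first $n-1$ summands are affine and $v_n$ is constant on $I(u,2^{-m_n})$. By Borel–Cantelli, for a.e. $u$ and all large $n$,
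$$f=A_n+2^{-k_n}\psi_n(2^{k_n}\cdot)\,v_n(u)+O(2^{-k_{n+1}})\quad\text{on }I(u,2^{-m_n}).$$
Here $A_n$ is affine and $DA_n=\sum_{i<n}v_i(u)\otimes\nabla\psi_i(2^{k_i}u)$.

This has two consequences. First,
$$f(u')-f(u)=DA_n(u'-u)+o(|u'-u|)\quad\text{for }2^{-m_{n+1}}\le|u'-u|\le2^{-m_n}.\tag{7}$$
So $f$ is differentiable at $u$ whenever $DA_n$ converges.

Second, the relative errors $2^{k-k_{n+1}}$, for $m_n\le k<m_{n+1}$, have finite total sum. So for $t\ge1$, the series $\sum_k\Omega_f(u,2^{-k})^t$ converges if and only if
$$\sum_n\|v_n(u)\|^t\sum_{m_n\le k<m_{n+1}}\Omega_{\psi_n}(2^{k_n}u,2^{k_n-k})^t<\infty.\tag{8}$$

### The conditions on $p$ and $\Phi$ are necessary

Suppose that $\frac1p\le\frac1q-\frac1d$, or that $q=2$ and $\Phi$ violates the condition of Theorem B. Integrals below are over one period.

**Claim.** *For each $\eta\in(0,1)$ there are $\psi$ as above and $n_0\in\mathbb N$ such that $\operatorname{Lip}\psi\le\eta$ and*
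$$0<\int|\nabla\psi|^2\le\eta\int S,\qquad\text{where }S=\min\Big\{1,\sum_{j=0}^{n_0}\Omega_\psi(\cdot,2^{-j})^q\Big\}.$$

*Proof.* We use the following observation. Suppose $g\ge h>0$ on at least a proportion $1/\nu$ of a cube $I$, and $\operatorname{avg}_I|g|\le c_dh$ with $c_d$ small. Then
$$\|g-A\|_{\Phi,I}\gtrsim h/\Phi^{-1}(\nu)\quad\text{for every affine }A.\tag{9}$$
This is immediate if $\sup_I|A|\le h/2$. Otherwise $\operatorname{avg}_I|g-A|\gtrsim h$, and Jensen's inequality applies.

Let $\chi(u)=\min\{1,(2-2|u|)_+\}$. We define $\psi$ on $[-\frac12,\frac12]^d$ and extend it periodically.

In the $L^p$ case and in the case $d\ge3$, take $\psi=\eta2^{-m-1}\chi(2^m\cdot)$. Then $\int|\nabla\psi|^2\lesssim\eta^22^{-md}$. Let $2\le j\le m-C$ and $2^{-j-2}<|u|\le2^{-j-1}$. With $i=m-j+1$, (9) gives $\Omega_\psi(u,2^{-j})\gtrsim\eta2^{-i}/\Phi^{-1}(2^{id})$. Taking $n_0=m$ and summing over these disjoint annuli,
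$$\int S\gtrsim\eta^q2^{-md}\sum_{C<i<m}2^{i(d-q)}\Phi^{-1}(2^{id})^{-q}.$$
The sum diverges as $m\to\infty$, by the assumption on $p$ or the failure of (5). So a large $m$ works.

For a Young function with $d=q=2$, take $\psi=\sum_{i=2}^{3m+1}\chi(2^i\cdot)$ with $m$ large. The gradients of the terms have disjoint supports, so $\int|\nabla\psi|^2\approx m$. Let $2\le j\le m$ and $|u|\le2^{-j-1}$. On $I(u,2^{-j})$ the average of $|\psi-j|$ is bounded, while $\psi-j\ge2m$ on a proportion at least $64^{-m}$. By (9),
$$\int\sum_{j=2}^m\Omega_\psi(\cdot,2^{-j})^2\gtrsim m\Big(\frac m{\Phi^{-1}(64^m)}\Big)^2.$$
The fraction is unbounded in $m$, because $\log\Phi(t)\ne O(t)$. Choose $m$ making it large. Then multiply $\psi$ by a constant so small that $|\psi|\le1$, $\operatorname{Lip}\psi\le\eta$, and the truncation in $S$ is inactive. ∎

For $i=1,2,\dots$, take the function given by the Claim with $\eta=2^{-i}$, and repeat it $\lceil1/\int S\rceil$ times. This gives sequences $\psi_n,S_n$ with
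$$\sum\int|\nabla\psi_n|^2<\infty,\qquad\sum\int S_n=\infty.$$
Let every $v_n$ equal one fixed unit vector of $Y$. Take $m_{n+1}-k_n$ larger than the $n_0$ belonging to $\psi_n$. Take it also so large that averaging over the cubes of $\mathcal D_{m_{n+1}-k_n}$ changes $\nabla\psi_n$ and $S_n$ by at most $2^{-n}$ in $L^1$.

Evaluated at $2^{k_n}u$, the averaged functions depend on disjoint blocks of binary digits of $u$. They are therefore independent for different $n$. The gradients have mean zero, and $0\le S_n\le1$. By Kolmogorov's three-series theorem, for a.e. $u$ the series $\sum\nabla\psi_n(2^{k_n}u)$ converges and $\sum S_n(2^{k_n}u)=\infty$.

By (7), (8) and Lemma 10, for a.e. $u$ the point $x_u$ is a cone point with $J_{\Phi,q}(x_u)=\infty$. The set $E$ is a compact graph in a $(d+1)$-dimensional subspace. This completes the proof of Theorem B.

### Martingale type and cotype are necessary

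Suppose $X$ fails martingale type $s$ or cotype $q$. Then so does $Y$, since $X\cong\mathbb R^d\oplus Y$. Consider finite Walsh–Paley martingales $M_n=\sum_{i\le n}\varepsilon_iv_i(\varepsilon_1,\dots,\varepsilon_{i-1})$ in $Y$. Set
$$(U,W,t)=\Big(\max_n\|M_n\|,\ \big(\textstyle\sum\|v_n\|^s\big)^{1/s},\ s\Big)\quad\text{in the type case},$$
$$(U,W,t)=\Big(\big(\textstyle\sum\|v_n\|^q\big)^{1/q},\ \max_n\|M_n\|,\ q\Big)\quad\text{in the cotype case}.$$

For each $\eta\in(0,1)$, some such martingale has $W\le\eta$ everywhere and $\mathbb P(U>1)>4^{-t}$. We check this by Burkholder's good-$\lambda$ argument. Suppose it fails for some $\eta$. Given any $M$ and $\lambda>0$, let $U_n,W_n$ refer to $M$ stopped at time $n$. Define the stopping times
$$\tau=\min\{n:U_n>\lambda\},\qquad\sigma=\min\{n\ge0:W_n>\eta\lambda/6\text{ or }\|v_{n+1}\|>\eta\lambda/3\}.$$
Let $M'$ keep only the increments with $\tau<n\le\sigma$. Then $W(M')\le\eta\lambda$. On $\{U>3\lambda,\ W\le\eta\lambda/6\}$ we have $\sigma=\infty$ and $U(M')>\lambda$. Conditioning at time $\tau$ gives
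$$\mathbb P(U>3\lambda)\le4^{-t}\,\mathbb P(U>\lambda)+\mathbb P(W>\eta\lambda/6).$$
Integration yields $\mathbb EU^t\lesssim\mathbb EW^t$. With Doob's inequality, this is the type or cotype inequality, a contradiction.

Concatenate these martingales for $\eta=2^{-i}$, $i\ge1$, using independent signs. By Borel–Cantelli we obtain a martingale with $\|v_n\|\le1$ and $\sup\|v_n\|\to0$ such that:

- in the type case, $\sum\|v_n\|^s\le1$ and $M_n$ diverges a.s.;
- in the cotype case, $M_n$ converges and $\sum\|v_n\|^q=\infty$ a.s.

In the construction take $\psi_n(u)=\psi(u)=\operatorname{dist}(u_1,\mathbb Z)$, where $u_1$ is the first coordinate. Use the independent signs $\varepsilon_n(u)=\partial_1\psi(2^{k_n}u)$ to define $v_n(u)$. Each summand is continuous, because $\psi(2^{k_n}u)$ vanishes wherever $v_n$ jumps. Also $\partial_1A_n=M_{n-1}(u)$.

*The cotype case.* By (7), $f$ is differentiable a.e. Every cube $I(u,1)$ contains a unit lattice cube, on which $\psi$ is not affine. So $\Omega_\psi(u,1)\ge c>0$ for all $u$. The terms $k=k_n$ then make the series (8) diverge with $t=q$. By Lemma 10, for a.e. $u$ the point $x_u$ is a cone point with $J_{p,q}(x_u)=\infty$.

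*The type case.* We have $\Omega_\psi^\infty(u,r)\le\min(1,1/r)$, and it vanishes for $r<\operatorname{dist}(u_1,\frac12\mathbb Z)$. Hence
$$\sum_{j\in\mathbb Z}\Omega^\infty_\psi(u,2^j)^s\lesssim1+\log\frac1{\operatorname{dist}(u_1,\frac12\mathbb Z)},$$
which is integrable over a period. Since $2^{k_n}u\bmod\mathbb Z^d$ is independent of $v_n(u)$, the sup-norm version of (8) with $t=s$ has finite expectation. Therefore $J_{p,s}(x_u)\lesssim J_{\infty,s}(x_u)<\infty$ for a.e. $u$.

It remains to show that $x_u$ is almost never a cone point. Suppose it is one, with subspace $V$, and that (7) holds at $u\in(0,1)^d$. Since $f$ depends only on $u_1$, $V$ is spanned by $\iota e_2,\dots,\iota e_d$ and a nonzero vector $a\,\iota e_1+y$ with $y\in Y$. By (7) there are scalars $t_n$ with
$$|1-t_na|+\|M_n-t_ny\|=o(1+\|M_n\|).$$
If $a\ne0$, then $M_n\to y/a$, and convergence has probability zero.

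If $a=0$, then $|\phi(M_n)|\to\infty$ for every functional $\phi$ with $\phi(y)\ne0$. In particular this holds for some $\phi$ in a fixed countable separating family. This event also has probability zero, since a real martingale with bounded increments a.s. does not tend to $+\infty$ or to $-\infty$.

This completes the proof of Theorem A. ∎
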